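# The fastest Markov process on a non-Hamiltonian graph: a connectivity trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borkar and Miclo asked for the Markov process on a given graph, with given invariant law and mean jump rate one, that minimizes the average hitting time. We determine the worst-case order of this minimum over $k$-connected graphs on $n$ vertices, for every fixed $k$. It is $n^2$ for $k=1$, $n^{4/3}$ for $k=2$, and $n\log n$ for all $k\ge3$. In particular, every 3-connected graph carries a memoryless process, computable in polynomial time, that comes within a logarithmic factor of the speed of a Hamiltonian cycle. We also solve the problem exactly on the complete graph for every invariant law. This identifies the laws for which Hamiltonian cycles are always optimal.

## 1. Introduction

Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices, let $\pi$ be a positive probability on $V$, and let $\upsilon$ be the uniform one. Following [2], let $\mathcal L(G,\pi)$ be the set of irreducible Markov generators $L$ that jump along edges of $G$, leave $\pi$ invariant, and satisfy $\sum_{x\ne y}\pi(x)L(x,y)=1$. Reversibility is not assumed. With $\tau_y$ the hitting time of $y$, put
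$$F(L)=\sum_{x,y}\pi(x)\pi(y)\,\mathbb E_x\tau_y,\qquad F_*(G,\pi)=\inf_{L\in\mathcal L(G,\pi)}F(L).$$
The quantity $F(L)$ is Kemeny's constant.

### Previous results

Litvak and Ejov [11] in discrete time, and Borkar and Miclo [2] in continuous time, showed that Hamiltonian cycles are optimal for $\pi=\upsilon$. That is, $F_*(G,\upsilon)\ge(n-1)/2$, with equality exactly for Hamiltonian graphs. So computing $F_*$ is NP-hard. Borkar and Miclo also showed that Hamiltonian cycles stay optimal in an unspecified neighbourhood of $\upsilon$, but not for all $\pi$. They left two problems open. One is to treat non-Hamiltonian graphs, where they solved the three-vertex path. The other is to locate the transition in $\pi$.

For general graphs, hitting times $O(n^2)$ are always achievable, and this is optimal on the path (Ikeda, Kubo and Yamashita [7]). Nonaka, Ono, Sadakane and Yamashita [13] studied conditions for linear cover time. Hosaka, Ono, Sadakane and Yamashita [6] proposed using 2-connectivity to beat the quadratic bound, and studied series–parallel graphs. To my knowledge, no bound $o(n^2)$ valid for all $k$-connected graphs was known for any fixed $k$.

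Reversible chains cannot give such a bound. Their commute times are at least the squared graph distance, so they need order $n^2$ on the $k$-th power of a path. The usual remedy is to add memory by lifting the chain to a larger state space [3, 4, 8]. Here the state space is left unchanged.

### New results

Put $f_1(n)=n^2$, $f_2(n)=n^{4/3}$, and $f_k(n)=n\log n$ for $k\ge3$.

**Theorem 1.**

(a) For every $k$-connected graph $G$ on $n$ vertices and every $\pi$, one can construct in polynomial time an $L\in\mathcal L(G,\pi)$ with
$$\max_{x,y}\,(\mathbb E_x\tau_y+\mathbb E_y\tau_x)\le Cf_k(n),$$
where $C$ is absolute. For $k\ge3$ the bound $80n\lceil\log_2n\rceil$ holds.

(b) For every $k$ there is $c_k>0$ such that, for all large $n$, some $k$-connected graph on $n$ vertices has $F_*(G,\upsilon)\ge c_kf_k(n)$. For $k=2$ it can be taken series–parallel with maximum degree 3.

The case $k=1$ is the known one. On every 3-connected graph, part (a) approximates $F_*(G,\upsilon)$ within a factor $O(\log n)$. The theorem also has discrete-time forms.

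**Corollary 2.**

(i) Every $k$-connected graph carries a discrete-time chain with all hitting times $O(f_k(n))$ and cover time $O(f_k(n)\log n)$. On the graphs of Theorem 1(b), every discrete-time chain has $n^{-2}\sum_{x,y}\mathbb E_x\tau_y\ge c_kf_k(n)$.

(ii) Let $G$ have maximum degree $\Delta$, and allow holding. There is a doubly stochastic chain with all hitting times $O(\Delta n^{4/3})$ if $G$ is 2-connected, and $O(\Delta n\log^2n)$ if $G$ is 3-connected.

For the transition in $\pi$, order the masses as $\pi_1\ge\dots\ge\pi_n$ and set
$$e_j=\sum_{a<b\le j}\pi_a\pi_b\qquad(0\le j\le n).$$
Let $\hat e$ be the least concave majorant of $e$ on $\{0,\dots,n\}$, and put $s_j=\hat e_j-\hat e_{j-1}$.

**Theorem 3.** On the complete graph,
$$F_*(K_n,\pi)=\Big(\sum_{j=1}^n\sqrt{s_j}\Big)^2 .$$
If $e_j\le (j/n)e_n$ for all $j$, then on every Hamiltonian graph or digraph on $V$ the minimizers are exactly the generators that follow a Hamiltonian cycle. Otherwise no Hamiltonian cycle is optimal on $K_n$. The condition holds whenever $\max\pi\le2\min\pi$.

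## 2. Circulations and resistance

This section collects standard potential theory; see [1, Ch. 2] and [5].

A *circulation* is an irreducible nonnegative matrix $Q$ with
$$q(x):=\sum_yQ(x,y)=\sum_yQ(y,x).$$
We call $Q(x,y)$ the *weight* of the arc $(x,y)$, and $|Q|=\sum_xq(x)$ the *mass*. The *jump chain* is $P(x,y)=Q(x,y)/q(x)$. A circulation is *on $G$* if its positive arcs lie along edges of $G$. The elements of $\mathcal L(G,\pi)$ are exactly the generators
$$L(x,y)=\frac{Q(x,y)}{|Q|\,\pi(x)}\qquad(x\neq y),$$
with $Q$ a circulation on $G$.

For the jump chain $(X_t)$ and a nonempty set $Z$, define
$$g_Z(x,y)=\frac{\mathbb E_x\#\{t<\tau_Z:X_t=y\}}{q(y)},\qquad h_Z(x,a)=\mathbb P_x(X_{\tau_Z}=a).$$
Let $\tau_x^+$ be the return time to $x$. The *resistance* is given by $R(x,x)=0$ and, for $x\ne y$,
$$R(x,y)=g_{\{y\}}(x,x)=\frac1{q(x)\,\mathbb P_x(\tau_y<\tau_x^+)}\ge\frac1{q(x)}.\tag{1}$$

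In any irreducible chain started at $x$, the mean time spent at $x$ before $\tau_y$ equals the stationary mass of $x$ times the commute time [1, §2.2]. Hence, both for $L$ and for the jump chain,
$$\mathbb E_x\tau_y+\mathbb E_y\tau_x=|Q|\,R(x,y).\tag{2}$$
So $R$ is a metric, commute times do not depend on $\pi$, and
$$F(L)=\frac{|Q|}2\sum_{x,y}\pi(x)\pi(y)R(x,y).\tag{3}$$

For $x\neq y$, the *potential* $u=g_{\{y\}}(\cdot,x)$ satisfies $u(x)-u(y)=R(x,y)$ and
$$\sum_{z'}Q(z,z')\big(u(z)-u(z')\big)=\mathbf 1_{z=x}-\mathbf 1_{z=y}.\tag{4}$$
Multiplying by $u(z)$ and summing gives
$$\sum_{z,z'}Q(z,z')\big(u(z)-u(z')\big)^2=2R(x,y).\tag{5}$$

**Reversal.** A star refers to the transposed circulation. Give the walk $z_0,\dots,z_t$ the weight $q(z_0)\prod_iP(z_{i-1},z_i)$. This equals the starred weight of the reversed walk. Consequently $g_Z^*(x,y)=g_Z(y,x)$.

**Traces.** An *excursion* from $U$ is a walk of positive length with its ends in $U$ and its interior outside $U$. The *trace* of $Q$ on $U$ gives the arc $(a,b)$ the total weight of the excursions from $a$ to $b$. It is a circulation, and its jump chain is the original chain watched on $U$. So it has the same $g_Z$, $h_Z$, $h_Z^*$ and $R$ for points and sets in $U$. Adding or deleting loops also leaves these quantities unchanged.

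**Petals.** We count an edge traversed in both directions as a cycle of length 2. Suppose a circulation has been built on $X\subset V$, possibly a single vertex with no arcs. To *attach a petal* of weight $w$, take a cycle meeting $X$ in exactly one vertex, orient it, and give its arcs weight $w$. Taking traces shows that the old resistances do not change, and that distinct vertices of the petal are at resistance $1/w$.

**Theorem 1 for $k=1$.** Attach the edges of a spanning tree as petals of weight 1. Then $|Q|R\le2n^2$. On a path, every circulation is symmetric and $R(x,y)$ is the sum of the reciprocal edge weights between $x$ and $y$. Cauchy–Schwarz gives $|Q|R(x,y)\ge2|x-y|^2$, so $F\ge(n^2-1)/6$ for $\pi=\upsilon$.

## 3. The upper bound for 3-connected graphs

We cover the graph with petals in rounds. Each round halves the uncovered components and adds only a constant to the resistance.

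**Lemma 4.** Let $G$ be 3-connected, let a circulation be given on $X\ne\emptyset$, and let $K$ be a component of $G-X$. One can attach petals, with set of new vertices $S\subset K$, so that:

- their total mass is at most $4|S|$;
- every vertex of $S$ is within resistance 10 of some vertex of $X$;
- every component of $K-S$ has at most $|K|/2$ vertices.

*Proof.* If $|K|=1$, attach one edge with weight 1. So assume $|K|\ge2$. The blocks of $K$ are its bridges and its maximal 2-connected subgraphs. With our convention, any two vertices of a block lie on a cycle in that block.

**Step 1: a halving cycle.** We find a block $B_0$ such that every $v\in B_0$ lies on a cycle $C\subset B_0$ for which all components of $K-C$ have at most $|K|/2$ vertices. This is a rooted form of the cycle separators of Kao [9].

Choose $B_0$ to minimize the size of the largest component $U$ of $K-B_0$. Suppose $|U|>|K|/2$. The set $U$ attaches to $B_0$ at one vertex. Replace $B_0$ by a block containing an edge from that vertex into $U$. Each resulting component is a proper subset of $U$ or is disjoint from $U$. In both cases it is smaller than $U$, a contradiction.

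If $B_0$ is a bridge, take $C=B_0$. Otherwise choose a cycle $C\subset B_0$ through $v$, of length at least 3, that minimizes the size of the largest component $U$ of $K-C$. Suppose $|U|>|K|/2$. Then $U$ meets $B_0$, so by 2-connectivity $U$ has at least two neighbours on $C$. These neighbours cut $C$ into segments, and one segment does not have $v$ in its interior. Replace that segment by a path through $U$.

The new cycle shares an edge with $C$, so it lies in $B_0$. It contains $v$, a vertex of $U$, and every neighbour of $U$ on $C$. Again each resulting component is a proper subset of $U$ or is disjoint from $U$, a contradiction.

**Step 2: the routes to $X$ branch.** Root the block tree of $K$ at $B_0$. Every other block has a *top* vertex, the one nearest $B_0$. For $v\in K$, let $K_v$ consist of $v$ and all vertices below it. Thus $K_v\setminus\{v\}$ is the disjoint union of the sets $K_z$, where $z\neq v$ ranges over the vertices of the blocks with top $v$.

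Call $v$ *live* if $K_v$ contains a neighbour of $X$. The *children* of $v$ are the live vertices $z\neq v$ in the blocks with top $v$. A live vertex that is not adjacent to $X$ has a child.

If $v$ has exactly one child $z$, then $K_v=\{v\}\cup K_z$. Otherwise $\{v,z\}$ would separate the rest of $K_v$ from $X$. If in addition $z$ has exactly one child, then $z$ has only two neighbours in $K$. Since its degree in $G$ is at least 3, it is adjacent to $X$.

Now let $v$ be live. If $v$ is not adjacent to $X$, put $v'=v$ when $v$ has at least two children, and otherwise let $v'$ be its only child. If $v'$ is not adjacent to $X$, it has two children $z_1,z_2$, by the previous paragraph. If neither is adjacent to $X$, each $z_i$ has a child $y_i$.

A *link* from $y$ to $v$ is a sequence of at most three petals: the first is attached at $y$, each later one is attached to its predecessor, and the last contains $v$. Join each child to its parent by a cycle in their common block. We obtain one of two alternatives.

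- **(A)** There is a link from a vertex of $X$ to $v$ with all new vertices in $K_v$.
- **(B)** There are live vertices $y_1,y_2$ with disjoint sets $K_{y_1},K_{y_2}\subset K_v$. For each $i$ there is a link from $y_i$ to $v$ inside $K_v$ that meets $K_{y_1}\cup K_{y_2}$ only in $y_i$.

In (B) the link passes through $y_i,z_i,v',v$. It may contain $z_{3-i}$, but that vertex is not in $K_{y_{3-i}}$.

**Step 3: the weights.** A *strand* is a sequence of links, the first starting in $X$ and each later one starting where its predecessor ends. Give the petals of its last link weight 1, those of the preceding link weight $3/2$, those before that $(3/2)^2$, and so on. Every vertex of a strand is then within resistance $3\sum_{i\ge0}(2/3)^i=9$ of the starting vertex.

We claim that for every live $v$ one can attach a family of strands, with new vertices in $K_v$, that includes a *main* strand ending at $v$ and satisfies
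$$M+c\le2\Lambda.\tag{6}$$
Here $M$ is the mass of the family, $c$ is the mass of the main strand, and $\Lambda$ is the total length of all the petals.

We use induction on $|K_v|$. In case (A), take the single link, so that $M=c=\Lambda$. In case (B), take the families for both $y_1$ and $y_2$, labelled so that $c_1\le c_2$. Extend the first main strand by the link from $y_1$ to $v$, of total length $\lambda$. This multiplies the old weights on that strand by $3/2$, so
$$M=M_1+M_2+\tfrac12c_1+\lambda,\qquad c=\tfrac32c_1+\lambda .$$
Hence $M+c\le(M_1+c_1)+(M_2+c_2)+2\lambda\le2\Lambda$, which proves (6).

Since $K$ has a neighbour in $X$, some $v\in B_0$ is live. Attach its family. Then attach the halving cycle through $v$ with weight 1; it meets $K_v$ only in $v$. The total mass is at most twice the total length. A petal of length $\ell$ has $\ell-1\ge\ell/2$ new vertices, so the mass is at most $4|S|$. ∎

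**Proof of Theorem 1(a) for $k\ge3$.** Start from a single vertex $o$. In each round, apply Lemma 4 to every uncovered component. After $\lceil\log_2n\rceil$ rounds all vertices are covered. Then $|Q|\le4n$ and $R(o,x)\le10\lceil\log_2n\rceil$ for all $x$. Now apply (2) and the triangle inequality.

Each minimization in Step 1 can be replaced by at most $n$ of the improvements described there. So the construction takes polynomial time. ∎

## 4. The upper bound for 2-connected graphs

Here cycles have to overlap. The next lemma shows that a directed path of weight $w$ tolerates side exits of total weight $w^2$.

**Lemma 5.** Let $x=z_0,\dots,z_t=y$ be a path with $Q(z_i,z_{i+1})\ge w$ for all $i$. Let $m$ be the total weight of all other arcs leaving its interior vertices. Then
$$R(x,y)\le 2/w+2m/w^2.$$

*Proof.* Let $u$ be the potential. For $0<i<t$, equation (4) gives
$$|u(z_i)-u(z_{i+1})|\le\frac1w\sum_{z'\ne z_{i+1}}Q(z_i,z')\,|u(z_i)-u(z')|.$$
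Sum over $i$ and add $|u(z_0)-u(z_1)|$. Cauchy–Schwarz and (5) yield
$$R(x,y)\le(1/w+m/w^2)^{1/2}\,(2R(x,y))^{1/2}.\qquad∎$$

**Lemma 6.** Let $H$ be 2-connected, with nonnegative vertex weights of total at most $M$, and let $s>0$. There is a 2-connected subgraph $H'$ such that:

- $|E(H')|-|V(H')|\le M/s$;
- every vertex of $H$ has a path in $H$ to $H'$ whose vertices, except the last, lie outside $H'$ and have total weight less than $s$.

*Proof.* Take a rooted spanning tree. Repeatedly mark a deepest vertex whose remaining subtree has weight at least $s$, and delete that subtree. Finally mark the root. At most $1+M/s$ vertices are marked, and every component of the tree minus the marked vertices has weight less than $s$.

Start with a cycle of length at least 3 through one marked vertex. For each marked vertex not yet included, Menger's theorem gives two paths from it to distinct vertices of the current subgraph, disjoint except at their start. Add them. This preserves 2-connectivity and increases $|E|-|V|$ by one. The required paths follow the tree towards the root until they meet $H'$. ∎

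We use Seymour's 6-flow theorem [14]: every bridgeless graph has an antisymmetric, divergence-free function $\varphi$ on its directed edges with $1\le|\varphi|\le5$. Such a flow can be found in polynomial time [15].

**Proof of Theorem 1(a) for $k=2$.** Let $W=10^J$ be the least power of 10 with $W^3\ge n$.

*Nested subgraphs.* We define $G\supset H_0\supset\dots\supset H_J$. Obtain $H_0$ from $G$ by Lemma 6, with unit weights and $s=W$.

Given $H_j$, let $b_j(v)$ be the degree of $v$ in $H_j$ if that degree is at least 3, and 0 otherwise. Since $d\le3(d-2)$ for $d\ge3$,
$$\sum_vb_j(v)\le6\big(|E(H_j)|-|V(H_j)|\big).$$
Put $\mu_j=\sum_{i\le j}10^ib_i$ and $M_j=\sum_v\mu_j(v)$. Obtain $H_{j+1}$ from $H_j$ by Lemma 6, with weights $\mu_j$ and $s=50^j$. Then $M_0\le6n/W\le6W^2$, and
$$M_{j+1}\le M_j+10^{j+1}\cdot6M_j/50^j=(1+60\cdot5^{-j})M_j .$$
The product of these factors converges, so $M_J=O(W^2)$.

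*The circulation on $H_0$.* Let $\varphi_j$ be a Seymour flow on $H_j$, extended by zero. Set $\varphi=\sum_j10^j\varphi_j$ and $Q=\max(\varphi,0)$. The *level* of an edge is the largest $j$ for which it lies in $H_j$. On an edge of level $j$, the flow $\varphi$ has the sign of $\varphi_j$, and
$$\tfrac49\,10^j\le|\varphi|\le6\cdot10^j.$$
The matrix $Q$ is balanced and has connected support, so it is a circulation on $H_0$.

*Resistances.* Let $\Gamma$ be a path from $x$ to $y$ whose edges all have level $j$, and let $\mu$ be the total $\mu_j$-weight of its interior. We claim that
$$R(x,y)=O\big(10^{-j}+10^{-2j}\mu\big).\tag{7}$$

Cut $\Gamma$ at the interior vertices where $b_j>0$. This gives at most $1+10^{-j}\mu$ pieces. Each interior vertex $v$ of a piece has degree 2 in $H_j$. So $\varphi_j$ is constant along the piece, and the piece is a directed path of $Q$ in one of its two directions.

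Any other edge of $H_0$ at such a vertex $v$ has some level $i<j$. Its presence forces $\deg_{H_i}v\ge3$, so there are at most $b_i(v)$ such edges of level $i$. The other arcs leaving $v$ therefore have total weight at most $6\mu_j(v)$. Apply Lemma 5 to each piece and use that $R$ is a metric. This proves (7).

The paths from $H_j$ to $H_{j+1}$ given by Lemma 6 consist of edges of level $j$ and have $\mu<50^j$. So every vertex of $H_j$ is within resistance $O(2^{-j})$ of a vertex of $H_{j+1}$. By (7) again, any two vertices of $H_J$ are at resistance $O(1/W+M_J/W^2)=O(1)$. Hence $R=O(1)$ on all of $H_0$.

*The remaining vertices.* Every vertex of $G$ is within distance $W$ of $H_0$. Attach the edges of a shortest-path forest rooted at $V(H_0)$ as petals of weight $W$. Then $R=O(1)$ on all of $V$. Since $|E(H_0)|\le2n$, the mass is at most $12nW+2nW=O(n^{4/3})$. Apply (2). ∎

## 5. The lower bound for 2-connected graphs

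A *thread* is a path whose interior vertices have degree 2 in $G$. A circulation has constant net flow along a thread.

**Lemma 7.** Suppose a thread of length $h$ has total arc weight $M$ and net flow $\phi\ge0$ in the forward direction. Tracing out its interior and deleting loops replaces it by a backward arc of weight $\beta\le M/h^2$ and a forward arc of weight $\phi+\beta\le M/h$.

*Proof.* Let the backward weights be $r_1,\dots,r_h$, so the forward weights are $r_i+\phi$. Eliminating the vertex between two edges with backward weights $r,r'$ produces the backward weight $rr'/(r+r'+\phi)$ and preserves the net flow. If some $r_i=0$, then $\beta=0$. Otherwise
$$1/\beta\ge\sum_i1/r_i\ge h^2\Big/\sum_ir_i.$$
Both bounds now follow from $M=h\phi+2\sum_ir_i$. ∎

**Proof of Theorem 1(b) for $k=2$.** Take the ladder with rails $a_0,\dots,a_{4\ell^2}$ and $b_0,\dots,b_{4\ell^2}$ and rungs $a_ib_i$. Replace each edge by a thread of length $3\ell$. Choose $\ell$ maximal subject to having at most $n$ vertices, and lengthen rung 0 to reach exactly $n$. Then $n\asymp\ell^3$.

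Let $Q$ be any circulation on this graph with $|Q|=1$. By (3), it suffices to find $\Omega(n^2)$ pairs at resistance $\Omega(\ell^4)$.

For $\ell^2\le i<3\ell^2$, let *cell $i$* consist of the threads $a_ib_i$, $a_ia_{i+1}$ and $b_ib_{i+1}$. The cells are edge-disjoint, so at least $\ell^2$ of them have total weight at most $\ell^{-2}$. Call these cells *light*. Let $\phi_i$ be the absolute net flow along rung $i$.

*Case 1: at least $\ell^2/2$ light cells have $\phi_i\le\ell^{-4}$.* Let $x$ lie on such a rung, at distance at least $\ell$ from both ends. Trace out the other interior vertices of the rung and delete loops. By Lemma 7, the outflow from $x$ is now at most $\phi_i+\ell^{-2}/\ell^2\le2\ell^{-4}$. By (1), $R(x,y)\ge\ell^4/2$ for every $y$ off that rung. There are $\Omega(n^2)$ such pairs.

*Case 2: at least $\ell^2/2$ light cells have $\phi_i>\ell^{-4}$.* Let $x$ lie on a rung of index less than $\ell^2$, and $y$ on a rung of index greater than $3\ell^2$. There are $\Omega(n^2)$ such pairs. Let $Q'$ be the trace on $x$, $y$ and all the $a_j,b_j$, and let $u$ be the potential.

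Fix one of the cells $i$ of this case. By Lemma 7, its rail arcs have $Q'$-weight at most $\ell^{-3}$, and one of its rung arcs has weight at least $\phi_i$. Summing (4) over $A=\{x\}\cup\{a_j,b_j:j\le i\}$ gives
$$1=\sum_{z\in A,\ z'\notin A}\big[Q'(z',z)u(z)-Q'(z,z')u(z')\big].$$
Only the two rails cross this cut, and their net flows are opposite. With $\psi=Q'(a_{i+1},a_i)-Q'(a_i,a_{i+1})$, the identity becomes
$$\begin{aligned}1={}&Q'(a_i,a_{i+1})\big(u(a_i)-u(a_{i+1})\big)+Q'(b_i,b_{i+1})\big(u(b_i)-u(b_{i+1})\big)\\&+\psi\,\big(u(a_i)-u(b_i)\big).\end{aligned}$$
Let $\mathcal E_i$ be the contribution of the arcs of cell $i$ to (5). Since $|\psi|\le\ell^{-3}$, Cauchy–Schwarz gives
$$1\le(2\ell^{-3}+\ell^{-6}/\phi_i)\,\mathcal E_i\le3\ell^{-2}\mathcal E_i.$$
Summing over these cells yields $2R(x,y)\ge\ell^4/6$. ∎

## 6. No fixed connectivity removes the logarithm

For $x\notin Z$, define a probability on $Z^2$ by
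$$p^x_Z(b,a)=h_Z^*(x,b)\,h_Z(x,a).$$
An excursion has *type* $(b,a)$ if it goes from $b$ to $a$.

**Lemma 8.**

(a) If every path from $x$ to $Z'$ meets $Z$, then
$$g_{Z'}(x,x)=g_Z(x,x)+\sum_{a,b\in Z}p_Z^x(b,a)\,g_{Z'}(a,b).$$

(b) The excursions from $Z$ of type $e$ that visit $x$ have total weight $p^x_Z(e)/g_Z(x,x)$.

(c) Counted with multiplicity, the excursions from $Z$ use an arc $(z,z')$ with total weight $Q(z,z')$.

*Proof.* (a) The strong Markov property gives $g_{Z'}(x,x)=g_Z(x,x)+\sum_ah_Z(x,a)g_{Z'}(a,x)$. Applied to the reversed chain, it gives $g_{Z'}(a,x)=\sum_bh_Z^*(x,b)g_{Z'}(a,b)$.

(b) By reversal, the walks from $b$ to $x$ that avoid $Z$ after time 0 have total weight $q(x)h_Z^*(x,b)$. This total also equals $\alpha\,q(x)g_Z(x,x)$, where $\alpha$ is the weight of those that visit $x$ only at their end. The required weight is $\alpha\, h_Z(x,a)$.

(c) By reversal, the walks from $Z$ to $z$ that avoid $Z$ after time 0 have total weight $q(z)$. Multiply by $P(z,z')$. ∎

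**Proof of Theorem 1(b) for $k\ge3$.**

*The graph.* Let $d=2k^2$. Take the complete $d$-ary tree of depth $D$ with root $o$, and call its vertices *nodes*. For each node $v$ of depth $j\ge1$, replace the edge to its parent $v^-$ by a path of length $d^{D-j}$. At each node of depth $D$, attach a pendant path with $D$ new vertices.

Now replace every vertex $t$ by a $k$-clique $Z_t$, and join the cliques of adjacent vertices completely. The resulting graph is $k$-connected and has $k(1+2Dd^D)$ vertices. Choose $D$ maximal subject to this being at most $n$. Add vertices adjacent to all of $Z_o$ to reach exactly $n$.

Call the vertices that come from the pendant paths *tail vertices*. There are $kDd^D\asymp_kn$ of them, and $D\asymp_k\log n$. Fix any circulation $Q$ on this graph.

*Quantities at a node $v\ne o$.* For $e=(b,a)\in Z_v^2$, let $\theta_v(e)$ be the weight of $e$ in the trace on $Z_v\cup Z_{v^-}$, with loops kept. Let $p_v$ be the average of $p^x_{Z_v}$ over the tail vertices $x$ below $v$. An excursion from $Z_v$ that visits such an $x$ avoids $Z_{v^-}$. So Lemma 8(b) gives
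$$p^x_{Z_v}(e)\le\theta_v(e)\,g_{Z_v}(x,x).\tag{8}$$
In particular $\theta_v>0$ on the support of $p_v$. For $e=(b,a)$ in this support put
$$\rho_v(e)=g_{Z_{v^-}}(a,b)+1/\theta_v(e).$$
Summing over the support, define
$$\delta_v=\sum_e p_v(e)\,g_{Z_{v^-}}(a,b),\qquad r_v=\sum_e\frac{p_v(e)^2}{\theta_v(e)},\qquad S_v=\sum_ep_v(e)^2\rho_v(e).$$
Then $S_v\le\delta_v+r_v$. Finally, let $w_v$ be the total weight of the excursions from $Z_{v^-}$ that visit $Z_v$.

*From a child to its parent.* Let $c$ be a child node of $v$. For $e\in Z_v^2$, let $\eta_c(e)$ be the weight of the excursions from $Z_v$ of type $e$ that visit $Z_c$. Thus $\sum_e\eta_c(e)=w_c$. For $e'=(b',a')$ in the support of $p_c$ and $e=(b,a)$, put
$$\kappa_c(e',e)=h^*_{Z_v}(b',b)\,h_{Z_v}(a',a).$$
Note that $\sum_e\kappa_c(e',e)=1$.

In the trace on $Z_v\cup Z_c$, subdivide the arc $e'$ by a new state $z$, giving both new arcs the weight $\theta_c(e')$. This does not change the chain watched on the old states. The state $z$ is entered only from $b'$ and left only to $a'$. Therefore
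$$p^z_{Z_v}=\kappa_c(e',\cdot),\qquad g_{Z_v}(z,z)=1/\theta_c(e')+g_{Z_v}(a',b')=\rho_c(e').$$
Every excursion through $z$ visits $Z_c$, so Lemma 8(b) gives
$$\eta_c(e)\ge\kappa_c(e',e)/\rho_c(e').\tag{9}$$
Summing over $e$ gives $\rho_c(e')\ge1/w_c$. Since $p_c$ is a probability on at most $k^2$ points,
$$S_c\ge\frac1{k^2w_c}.\tag{10}$$

*A contraction.* Let $v\ne o$ have depth less than $D$. Excursions from $Z_v$ into different children are distinct, and they all avoid $Z_{v^-}$. Hence, by (9),
$$\theta_v(e)\ge\sum_c\eta_c(e)\ge k^{-2}\sum_{c,e'}\frac{\kappa_c(e',e)}{\rho_c(e')}.$$
The strong Markov property, for the chain and for its reversal, gives
$$p_v(e)=\frac1d\sum_{c,e'}p_c(e')\,\kappa_c(e',e).$$
By Cauchy–Schwarz,
$$p_v(e)^2\le\frac{k^2\theta_v(e)}{d^2}\sum_{c,e'}p_c(e')^2\rho_c(e')\,\kappa_c(e',e).$$
Divide by $\theta_v(e)$, sum over $e$, and recall that $d=2k^2$. This gives
$$r_v\le\frac12\cdot\frac1d\sum_cS_c.\tag{11}$$
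If instead $v$ has depth $D$, averaging (8) shows that $r_v$ is at most the average of $g_{Z_v}(x,x)$ over the tail vertices $x$ below $v$.

*Summing over depths.* Let $\bar S_j,\bar\delta_j,\bar w_j$ denote averages over the nodes of depth $j$. Let $A$ be the average of $g_{Z_o}(x,x)$ over all tail vertices $x$. Let $\gamma$ be the average of $g_{Z_{v(x)}}(x,x)$, where $v(x)$ is the node of depth $D$ above $x$. Iterating Lemma 8(a) gives
$$A=\gamma+\sum_{j=1}^D\bar\delta_j.$$
We have shown that $\bar S_j\le\bar\delta_j+\frac12\bar S_{j+1}$ for $j<D$, and that $\bar S_D\le\bar\delta_D+\gamma$. Adding these inequalities, and then using (10) and convexity, we get
$$2A\ge\sum_{j=1}^D\bar S_j\ge k^{-2}\sum_{j=1}^D1/\bar w_j.$$

For $v$ of depth $j$, each excursion counted by $w_v$ uses at least $d^{D-j}$ arcs between consecutive cliques along the path from $v^-$ to $v$. These sets of arcs are disjoint for different $v$. So Lemma 8(c) gives $|Q|\ge d^D\sum_j\bar w_j$. By Cauchy–Schwarz,
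$$|Q|\,A\ge\frac{d^DD^2}{2k^2}=\Omega_k(n\log n).$$

Each tail vertex $x$ is separated by $Z_o$ from at least half of the tail vertices $y$. For those $y$ we have $R(x,y)\ge g_{Z_o}(x,x)$. Now (3) gives $F=\Omega_k(n\log n)$. This completes the proof of Theorem 1. ∎

## 7. Discrete time: proof of Corollary 2

(i) Use the jump chains of the circulations constructed above, together with (2). Matthews' bound [12] says that the cover time is at most $1+\log n$ times the largest mean hitting time.

Conversely, an irreducible discrete-time chain is the jump chain of its stationary flow. Deleting loops preserves $R$ and does not increase the mass. So (2) and (3) give $n^{-2}\sum_{x,y}\mathbb E_x\tau_y\ge F_*(G,\upsilon)$.

(ii) Add loops so that every outflow equals $\max q$. The jump chain is then doubly stochastic, with commute times $n(\max q)R(x,y)$. In Section 4 we have $\max q\le6\Delta W$ and $R=O(1)$.

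In Section 3, give all petals weight 1, and in case (B) extend the strand from the smaller of the sets $K_{y_i}$. Every strand then has at most $1+\log_2n$ links. So $R=O(\log^2n)$ and $\max q\le\Delta$. ∎

## 8. The exact solution: proof of Theorem 3

The slopes $s_j$ are positive and nonincreasing, and $s_j>s_{j+1}$ only where $\hat e_j=e_j$. Since $e_1=0<\hat e_1$, we have $s_1=s_2$.

*Lower bound.* Let $|Q|=1$, and list the outflows as $q_1\ge\dots\ge q_n$. Let $e'_j$ be the sum of $\pi(x)\pi(y)$ over unordered pairs of distinct vertices among the first $j$ in this list. Then $e'_j\le e_j\le\hat e_j$, with equality at $j=n$. By (1), (3) and summation by parts,
$$\begin{aligned}F&\ge\sum_{\{x,y\}}\frac{\pi(x)\pi(y)}{\min(q(x),q(y))}=\frac{e_n}{q_n}-\sum_{j=1}^{n-1}e_j'\Big(\frac1{q_{j+1}}-\frac1{q_j}\Big)\\&\ge\sum_j\frac{s_j}{q_j}\ \ge\ \Big(\sum_j\sqrt{s_j}\Big)^2.\end{aligned}\tag{12}$$

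*Attainment.* Label the vertices so that $j$ has mass $\pi_j$. Take $q_j$ proportional to $\sqrt{s_j}$ with sum 1, and put $q_{n+1}=0$. Let $C_j$ be the unit flow around the cycle $1\to2\to\dots\to j\to1$, and set
$$Q=\sum_{j=2}^n(q_j-q_{j+1})\,C_j.$$
Nested cycles of this kind also appear in Kirkland's solution [10] of the discrete-time problem, where the outflows are prescribed.

Since $q_1=q_2$, the outflow at $j$ is $q_j$. For $i<j$, the chain started at $j$ must visit $i$ before it returns, so $R(i,j)=1/q_j$. Moreover $q_j>q_{j+1}$ only where $e_j=\hat e_j$. So equality holds throughout (12).

*The transition.* A Hamiltonian cycle has all commute times equal to $n$, so its value is $ne_n=n\sum_js_j$. By Cauchy–Schwarz, this equals $(\sum_j\sqrt{s_j})^2$ exactly when $s$ is constant. That happens exactly when $e_j\le(j/n)e_n$ for all $j$.

Suppose this condition holds, and consider any minimizer on a Hamiltonian graph or digraph. It gives equality in (12). Thus $q\equiv1/n$ and, by (1), $\mathbb P_x(\tau_y<\tau_x^+)=1$ for all $x\ne y$. Every directed cycle in the support of $Q$ is therefore Hamiltonian. The support is a single such cycle, because any further arc would close a shorter one.

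*The sufficient condition.* Suppose $\pi_1\le2\pi_n$, and put $\sigma=j/n$. Then $\sum_{i\le j}\pi_i\le2\sigma/(1+\sigma)\le\sqrt\sigma$. Also $\sum_{i\le j}\pi_i^2\ge\sigma\sum_i\pi_i^2$. Hence
$$2e_j=\Big(\sum_{i\le j}\pi_i\Big)^2-\sum_{i\le j}\pi_i^2\le\sigma\Big(1-\sum_i\pi_i^2\Big)=2\sigma e_n.\qquad∎$$

## References

1. D. Aldous, J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph, 2002, recompiled 2014.
2. V. Borkar, L. Miclo, On the fastest finite Markov processes, *J. Math. Anal. Appl.* 481 (2020), 123488; arXiv:1608.07958.
3. F. Chen, L. Lovász, I. Pak, Lifting Markov chains to speed up mixing, *STOC* 1999.
4. P. Diaconis, S. Holmes, R. Neal, Analysis of a nonreversible Markov chain sampler, *Ann. Appl. Probab.* 10 (2000).
5. A. Gaudillière, C. Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, *Probab. Theory Related Fields* 158 (2014).
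6. Y. Hosaka, H. Ono, K. Sadakane, M. Yamashita, Fast random walks on biconnected series–parallel graphs (in Japanese), *RIMS Kôkyûroku* 1649 (2009).
7. S. Ikeda, I. Kubo, M. Yamashita, The hitting and cover times of random walks on finite graphs using local degree information, *Theoret. Comput. Sci.* 410 (2009).
8. Y. John, G. Díaz-García, J. Marden, F. Bullo, Deceptive stochastic patrolling via Markov chain lifting, arXiv:2610.10903.
9. M.-Y. Kao, All graphs have cycle separators and planar directed depth-first search is in DNC, *Aegean Workshop on Computing*, 1988.
10. S. Kirkland, On the Kemeny constant and stationary distribution vector for a Markov chain, *Electron. J. Linear Algebra* 27 (2014), 354–372.
11. N. Litvak, V. Ejov, Markov chains and optimality of the Hamiltonian cycle, *Math. Oper. Res.* 34 (2009).
12. P. Matthews, Covering problems for Markov chains, *Ann. Probab.* 16 (1988).
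13. Y. Nonaka, H. Ono, K. Sadakane, M. Yamashita, How to design a linear cover time random walk on a finite graph, *SAGA* 2009.
14. P. Seymour, Nowhere-zero 6-flows, *J. Combin. Theory Ser. B* 30 (1981).
15. D. Younger, Integer flows, *J. Graph Theory* 7 (1983).
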